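\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\gr}{Gr}

\title{A Short Proof that Amplituhedra\\ Make Positive Genus Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koefler, Pavlov and Sinn showed that the Grassmannian and the algebraic boundary of an amplituhedron with $m=2$ or $m=4$ typically form a pair of positive genus in the sense of Brown and Dupont, and they gave explicit lower bounds. We obtain both bounds from one short argument. It applies the classical Lefschetz theorem to unions of boundary divisors, and thereby avoids all analysis of their singular intersections. The same argument covers every even $m$.
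\end{abstract}

\section{Introduction}

The \emph{amplituhedron} $\aA_{n,k,m}(Z)$ of Arkani-Hamed and Trnka \cite{AT} is a semi-algebraic subset of the Grassmannian $\gr(k,k+m)$ which, for $m=4$, encodes scattering amplitudes. It is the motivating example behind \emph{positive geometries} \cite{ABL}. Brown and Dupont \cite{BD} construct canonical forms for those pairs of varieties whose \emph{genus}, a sum of mixed Hodge numbers, is zero. One therefore wants to know the genus of the pair formed by the Grassmannian and the algebraic boundary $\partial_a\aA_{n,k,m}(Z)$.

The main result of Koefler, Pavlov and Sinn \cite[Theorems 4.1 and 5.1]{KPS} says that this genus is usually not zero. For generic $Z$ they prove
\begin{align}
g\bigl(\gr(k,k+2),\partial_a\aA_{n,k,2}(Z)\bigr)&\geq 1+\tfrac{k-3}{2}\,C_k, \label{eq:m2}\\
g\bigl(\gr(k,k+4),\partial_a\aA_{n,k,4}(Z)\bigr)&\geq 1+\tfrac{3k-5}{2}\,\deg\gr(k,k+4). \label{eq:m4}
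\end{align}
Here $C_k$ is the $k$-th Catalan number. The first bound assumes $n\geq 2(2k-1)$, and the second assumes $k\geq3$ and $n\geq 4(4k-1)$. In later work \cite{KPS2}, the same authors get around this obstruction by deleting the residual arrangement, and show that the $m=2$ amplituhedron is a positive geometry for generic $Z$.

The only proof of \eqref{eq:m2} and \eqref{eq:m4} that we know of is the original one. It descends from the Grassmannian to a curve $E$ by intersecting with one boundary divisor at a time, carrying all the other divisors along. Each step requires the cohomology of a possibly singular complete intersection, and of a reducible divisor in it. This is supplied by a Lefschetz theorem for singular varieties, formulated in terms of the local cohomological defect; see \cite[Lemmas 4.3, 4.4 and Corollaries 4.5, 4.6]{KPS}.

The purpose of this note is to remove that descent. Our observation is that one can work with unions instead. A union of hypersurface sections of the Grassmannian is again a hypersurface section of the same smooth variety, so the classical Lefschetz theorem applies to it, however singular it is. A few lines then embed $H^1(E)$ into the middle cohomology of the Grassmannian relative to the divisors that define $E$. No transversality or complete intersection hypothesis enters this step. The other boundary divisors are handled by a single exact sequence, and their position is irrelevant. The result, Theorem \ref{thm:main}, contains \eqref{eq:m2} and \eqref{eq:m4} with the same ranges of $n$. It also covers the case $(k,m)=(2,4)$ and all even $m\geq 6$.

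Several ideas are borrowed. The choice of $E$, the computation of its genus by adjunction, and the plan of transporting $H^1(E)$ by Mayer--Vietoris maps are from \cite{KPS}. Passing from several equations to their products is a classical way of studying the complement of a variety, see e.g.\ \cite[Section 2.4]{Wal}. Our treatment of the other divisors follows the genus inequalities of \cite[Section 3.2]{BD}, which also exploit vanishing on smooth affine complements.

Section \ref{sec:prelim} fixes notation and lists the standard facts we use. Section \ref{sec:main} contains the proof. Like \cite{KPS}, it needs to know that certain divisors lie in the algebraic boundary. For $m=2$ and $m=4$ this is known. Section \ref{sec:boundary} checks it directly for all even $m$, so that we do not depend on any structure theory of amplituhedra.

\section{Preliminaries}\label{sec:prelim}

Let $k,m,n$ be positive integers with $m$ even and $n\geq k+m$. The complex Grassmannian $\gr(k,k+m)$, in its Pl\"ucker embedding, is smooth, irreducible and projective of dimension $km$. It has no odd cohomology, its canonical bundle is $\cO(-k-m)$, and
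\[
\deg\gr(k,k+m)=(km)!\,\prod_{i=0}^{k-1}\frac{i!}{(m+i)!},
\]
see \cite[Chapters 3--5]{EH}. For $m=2$ this degree is $C_k$. We use the same letter for a matrix of full rank and for its row span.

Call a real matrix \emph{positive} if its maximal minors are positive, and \emph{non-negative} if it has full rank and its maximal minors are non-negative. Given a positive $n\times(k+m)$ matrix $Z$, the amplituhedron is
\[
\aA=\aA_{n,k,m}(Z)=\{CZ\mid C\text{ a non-negative }k\times n\text{ matrix}\}\subset\gr(k,k+m).
\]
Let $\partial\aA$ be the set of points of $\aA$ that are not interior to $\aA$ in the real Grassmannian. Its complex Zariski closure is the \emph{algebraic boundary} $\partial_a\aA$. Since $\partial\aA$ is semi-algebraic with empty interior, $\dim\partial_a\aA<km$ by \cite[Section 2.8]{BCR}. A statement holds for \emph{generic} $Z$ if it holds outside a proper Zariski closed set of matrices. The positive matrices form a non-empty Euclidean open set of real matrices, so the generic ones are dense among them.

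We cut $Z$ into disjoint blocks of $m$ consecutive rows. For $1\leq i\leq n/m$ put $J_i=\{m(i-1)+1,\ldots,mi\}$, let $Z_{J_i}$ be the submatrix with these rows, and set
\begin{equation}\label{eq:blocks}
f_i(Y)=\det\begin{pmatrix}Y\\ Z_{J_i}\end{pmatrix},\qquad D_i=\{Y\in\gr(k,k+m)\mid f_i(Y)=0\}.
\end{equation}
The \emph{twistor coordinate} $f_i$ is a linear form in the Pl\"ucker coordinates of $Y$. The following statement is our only other input about the amplituhedron.

\begin{proposition}\label{prop:boundary}
If $n\geq m(k+1)$, then $D_i\subset\partial_a\aA$ for all $1\leq i\leq n/m$.
\end{proposition}

For $m=2$ and $m=4$ this is a small part of the description of $\partial_a\aA$ on which \cite{KPS} is based; see \cite[Proposition 3.1]{RST} for $k=m=2$, \cite{Lam} for $m=2$, and \cite[Corollary 8.8]{ELT} for $m=4$. A proof is given in Section \ref{sec:boundary}.

\subsection{A spoonful of Hodge Theory}

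Varieties are complex, projective and possibly reducible, and cohomology has rational coefficients. The cohomology of a pair of varieties carries a mixed Hodge structure \cite{Del}. The functors $H\mapsto H^{p,q}=\operatorname{gr}_F^p\operatorname{gr}^W_{p+q}H_\C$ are exact, and we write $h^{p,q}(H)=\dim H^{p,q}$. If $\dim X=d$ and $\Delta\subset X$ is closed, the \emph{genus} of the pair is
\[
g(X,\Delta)=\sum_{p>0}h^{p,0}\bigl(H^d(X,\Delta)\bigr).
\]

We use three general facts, for which we refer to \cite[Sections 1.1 and 1.2]{BD}. First, closed subvarieties $B\subset A\subset X$ give an exact sequence of mixed Hodge structures
\begin{equation}\label{eq:triple}
\cdots\to H^j(X,A)\to H^j(X,B)\to H^j(A,B)\to H^{j+1}(X,A)\to\cdots.
\end{equation}
Second, arbitrary closed subvarieties $A,B\subset X$ give the exact Mayer--Vietoris sequence
\begin{equation}\label{eq:MV}
H^j(X,A)\oplus H^j(X,B)\to H^j(X,A\cap B)\to H^{j+1}(X,A\cup B).
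\end{equation}
Its last arrow is composed of two maps from \eqref{eq:triple} and the excision isomorphism $H^j(A,A\cap B)\cong H^j(A\cup B,B)$, so it is a morphism of mixed Hodge structures. Third, Deligne's bounds on Hodge numbers \cite[Section 1.2.2]{BD} give, for every pair $(A,B)$,
\begin{equation}\label{eq:bound}
H^j(A,B)^{p,0}=0\qquad\text{for all $p$ and all } j>\dim A.
\end{equation}

By a \emph{hypersurface section} of $X\subset\PP^N$ we mean the zero set in $X$ of a homogeneous polynomial of positive degree. It may be singular or reducible. Multiplying equations shows that a finite union of hypersurface sections is a hypersurface section.

\begin{theorem}[Lefschetz; see {\cite{AF}, \cite[Section 7]{Mil}}]\label{thm:lefschetz}
Let $X\subset\PP^N$ be smooth and irreducible of dimension $d$, and let $D$ be a hypersurface section. Then $H^j(X,D)=0$ for $j<d$.
\end{theorem}

Indeed, $H^j(X,D)\cong H_{2d-j}(X\setminus D)$ by duality, and the smooth affine variety $X\setminus D$ has no homology above degree $d$.

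\section{Amplituhedra with even $m$ make positive genus pairs}\label{sec:main}

This section proves the following theorem.

\begin{theorem}\label{thm:main}
Let $m$ be even, let $n\geq\max\{k+m,\,m(km-1)\}$, and let $Z$ be a generic positive $n\times(k+m)$ matrix. Then
\[
g\bigl(\gr(k,k+m),\partial_a\aA_{n,k,m}(Z)\bigr)\;\geq\;1+\frac{km-k-m-1}{2}\,\deg\gr(k,k+m).
\]
In particular, the genus is positive whenever $k\geq2$ and $(k,m)\neq(2,2)$.
\end{theorem}

\begin{remark}
Setting $m=2$ gives \eqref{eq:m2}, and setting $m=4$ gives \eqref{eq:m4}. For $k=1$ and for $k=m=2$ the bound is zero, and so is the genus by \cite[Theorem 3.1]{KPS}.
\end{remark}

The proof has two independent parts. We first bound the genus of a pair from below in terms of an intersection of hypersurface sections. We then evaluate this bound for the divisors \eqref{eq:blocks}. The first part rests on a lemma that trades intersections for unions.

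\begin{lemma}\label{lem:unions}
Let $X\subset\PP^N$ be smooth and irreducible of dimension $d$, and let $D_1,\ldots,D_r$ be any hypersurface sections, with $r\geq1$. For every $j\leq d-r+1$ there is an injective morphism of mixed Hodge structures
\[
H^j(X,D_1\cap\cdots\cap D_r)\hookrightarrow H^{j+r-1}(X,D_1\cup\cdots\cup D_r).
\]
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=1$ take the identity. Let $r\geq2$ and put $A=D_1\cap\cdots\cap D_{r-1}$. Since $j\leq j+r-2<d$, Theorem \ref{thm:lefschetz} and the induction hypothesis give
\[
H^j(X,D_r)=0\qquad\text{and}\qquad H^j(X,A)\hookrightarrow H^{j+r-2}(X,D_1\cup\cdots\cup D_{r-1})=0.
\]
By \eqref{eq:MV}, the group $H^j(X,A\cap D_r)$ therefore injects into $H^{j+1}(X,A\cup D_r)$. Now
\[
A\cup D_r=(D_1\cup D_r)\cap\cdots\cap(D_{r-1}\cup D_r)
\]
is an intersection of $r-1$ hypersurface sections whose union is $D_1\cup\cdots\cup D_r$. As $j+1\leq d-(r-1)+1$, the induction hypothesis embeds $H^{j+1}(X,A\cup D_r)$ into $H^{j+r-1}(X,D_1\cup\cdots\cup D_r)$.
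\end{proof}

\begin{corollary}\label{cor:genus}
Let $X\subset\PP^N$ be smooth and irreducible of dimension $d\geq2$, with $H^1(X)=0$. Let $\Delta\subsetneq X$ be a closed subvariety that contains hypersurface sections $D_1,\ldots,D_{d-1}$, and let $E$ be their intersection. Then $g(X,\Delta)\geq h^{1,0}(H^1(E))$.
\end{corollary}

\begin{proof}
Put $D=D_1\cup\cdots\cup D_{d-1}$ and consider the maps
\[
H^1(E)^{1,0}\hookrightarrow H^2(X,E)^{1,0}\hookrightarrow H^d(X,D)^{1,0}\twoheadleftarrow H^d(X,\Delta)^{1,0}.
\]
The first comes from \eqref{eq:triple} for $\varnothing\subset E\subset X$, and is injective because $H^1(X)=0$. The second is Lemma \ref{lem:unions} with $r=d-1$ and $j=2$. The third comes from \eqref{eq:triple} for $D\subset\Delta\subset X$. It is surjective because $\dim\Delta<d$, so that $H^d(\Delta,D)^{1,0}=0$ by \eqref{eq:bound}. The dimension of the rightmost space is a summand of $g(X,\Delta)$.
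\end{proof}

We turn to the curve, which for $m=2$ and $m=4$ is that of \cite[Lemmas 4.10 and 5.4]{KPS}. This is the only place where $Z$ needs to be generic.

\begin{lemma}\label{lem:curve}
Let $X=\gr(k,k+m)$, $d=km$ and $n\geq m(d-1)$. For generic $Z$, the scheme $E=\{f_1=\cdots=f_{d-1}=0\}\subset X$ is a smooth curve, and
\[
h^{1,0}(H^1(E))\geq1+\frac{d-1-k-m}{2}\,\deg X.
\]
\end{lemma}

\begin{proof}
Let $Z$ vary in the space $M$ of complex $n\times(k+m)$ matrices. The same equations define a subscheme $\Sigma\subset X\times M$, and $E$ is a fibre of $\Sigma\to M$. Up to permuting columns, a standard chart of $X$ consists of the matrices $Y=(I_k\mid y)$. Write $Z_{J_i}=(P_i\mid Q_i)$ with $Q_i$ of size $m\times m$. Then
\[
f_i=\det(Q_i-P_iy).
\]
The blocks $J_i$ are disjoint, so we may use the entries of the matrices $Q_i-P_iy$ as coordinates in place of those of the $Q_i$. Over the chart, $\Sigma$ thus becomes the product of an affine space and $d-1$ copies of the hypersurface $\{\det=0\}\subset\C^{m\times m}$. This hypersurface is singular exactly along the matrices of rank at most $m-2$, which have codimension three in it. Hence $\Sigma$ has pure dimension $\dim M+1$, and its singular locus has dimension $\dim M-2$. A generic fibre $E$ therefore misses the singular locus. By generic smoothness \cite[Corollary III.10.7]{Har} it is smooth of pure dimension one. It is not empty, as it is cut out of $X$ by $d-1$ hyperplanes.

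It follows that $\deg E=\deg X$, and adjunction gives $\omega_E\cong\cO_E(d-1-k-m)$. If $E$ has $c\geq1$ connected components, then
\[
2h^{1,0}(H^1(E))-2c=\deg\omega_E=(d-1-k-m)\deg X.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $k=1$ the bound is zero. Let $k\geq2$ and $d=km$, so that $n\geq m(d-1)\geq m(k+1)$. By Proposition \ref{prop:boundary}, the proper subvariety $\Delta=\partial_a\aA$ of $X=\gr(k,k+m)$ contains the hyperplane sections $D_1,\ldots,D_{d-1}$ from \eqref{eq:blocks}. Corollary \ref{cor:genus} and Lemma \ref{lem:curve} now give the bound. Finally, $km-k-m-1=(k-1)(m-1)-2$ is non-negative unless $k=m=2$.
\end{proof}

\begin{example}
For $(k,m)=(3,2)$ and $n\geq10$, the curve $E$ is the genus one curve of degree five in $\gr(3,5)$ from \cite[Example 4.9]{KPS}, and the bound is $1$. For $(k,m)=(2,4)$ and $n\geq28$, it has degree $14$ in $\gr(2,6)$, and the pair has genus at least $8$. For $(k,m)=(2,6)$ and $n\geq66$, it has degree $132$, and the bound is $199$.
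\end{example}

\section{Consecutive rows make boundary divisors}\label{sec:boundary}

We finish with a direct proof of Proposition \ref{prop:boundary}. Readers who only want \eqref{eq:m2} and \eqref{eq:m4} can instead quote the known description of the boundary, as \cite{KPS} does. The ingredients are familiar. For the sign of the twistor coordinates see e.g.\ \cite[Lemma 2.1]{BL}. The cyclic shift, and matrices with one row supported on a block, appear for $k=m=2$ in the proof of \cite[Proposition 3.1]{RST}. We write $p_I(C)$ for the maximal minor of $C$ with column set $I$.

\begin{proof}[Proof of Proposition \ref{prop:boundary}]
Move the first column of $C$ and the first row of $Z$ to the last position, and multiply both by $(-1)^{k-1}$. This does not change $CZ$, and it permutes the non-negative matrices $C$. It keeps $Z$ positive because $m$ is even. Repeating it $m(i-1)$ times reduces the claim to $i=1$. We show that $\aA\cap D_1$ is contained in $\partial\aA$ and is Zariski dense in $D_1$.

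\emph{Containment.} Let $C$ be non-negative. The Cauchy--Binet formula gives
\[
f_i(CZ)=\sum_{|I|=k,\ I\cap J_i=\varnothing}p_I(C)\,\det Z_{I\cup J_i}\;\geq\;0,
\]
where no signs occur because $J_i$ is an interval of even length. Every $k$-set $I$ misses one of $J_1,\ldots,J_{k+1}$, so $\ell=f_1+\cdots+f_{k+1}$ satisfies $\ell(CZ)>0$. Thus the rational function $f_1/\ell$ on the Grassmannian is defined and non-negative on $\aA$. Up to a non-zero constant, $f_1(Y)$ is the determinant of the $k\times k$ matrix obtained by reducing the rows of $Y$ modulo the row span of $Z_{J_1}$. The determinant takes both signs near every singular real matrix. Hence $f_1/\ell$ takes negative values arbitrarily close to each point of $\aA\cap D_1$, and no such point is interior to $\aA$.

\emph{Density.} Let $L$ be the vector space of complex $k\times n$ matrices whose first row is supported on $J_1$. Since $Z$ has rank $k+m$, the space $LZ$ consists of all $k\times(k+m)$ matrices whose first row lies in the row span of $Z_{J_1}$. Its members of full rank represent exactly the points of $D_1$. It therefore suffices to show that the non-negative matrices in $L$ are Zariski dense in $L$.

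The minors $p_I$ with $I\cap J_1=\varnothing$ vanish identically on $L$. To treat the others, let $C\in L$ have first row $(t,t^2,\ldots,t^m,0,\ldots,0)$, and let its remaining rows form a fixed positive $(k-1)\times n$ matrix $C'$, such as a Vandermonde matrix. If $I$ meets $J_1$ and $a=\min I$, expansion along the first row gives
\[
p_I(C)=t^a\,p_{I\setminus\{a\}}(C')+O(t^{a+1}).
\]
For small $t>0$ all these minors are positive. Then a Euclidean neighbourhood of $C$ in the real points of $L$ consists of non-negative matrices, and such a neighbourhood is Zariski dense in $L$.
\end{proof}

\begin{thebibliography}{KPS26b}

\bibitem[ABL17]{ABL} N.~Arkani-Hamed, Y.~Bai and T.~Lam, \emph{Positive geometries and canonical forms}, JHEP 11 (2017), 039.

\bibitem[AF59]{AF} A.~Andreotti and T.~Frankel, \emph{The Lefschetz theorem on hyperplane sections}, Ann. of Math. 69 (1959), 713--717.

\bibitem[AT14]{AT} N.~Arkani-Hamed and J.~Trnka, \emph{The amplituhedron}, JHEP 10 (2014), 030.

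\bibitem[BCR98]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[BD25]{BD} F.~Brown and C.~Dupont, \emph{Positive geometries and canonical forms via mixed Hodge theory}, arXiv:2501.03202.

\bibitem[BL22]{BL} X.~Blot and J.-R.~Li, \emph{The amplituhedron crossing and winding numbers}, arXiv:2206.03435.

\bibitem[Del74]{Del} P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem[EH16]{EH} D.~Eisenbud and J.~Harris, \emph{3264 and All That}, Cambridge University Press, 2016.

\bibitem[ELT21]{ELT} C.~Even-Zohar, T.~Lakrec and R.~J.~Tessler, \emph{The amplituhedron BCFW triangulation}, arXiv:2112.02703.

\bibitem[Har77]{Har} R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem[KPS26a]{KPS} J.~Koefler, D.~Pavlov and R.~Sinn, \emph{Positive genus pairs from amplituhedra}, arXiv:2601.11142.

\bibitem[KPS26b]{KPS2} J.~Koefler, D.~Pavlov and R.~Sinn, \emph{The $m=2$ amplituhedron is a positive geometry}, arXiv:2610.27903.

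\bibitem[Lam25]{Lam} T.~Lam, \emph{On the face stratification of the $m=2$ amplituhedron}, Combinatorial Theory 5(4) (2025), \#3.

\bibitem[Mil63]{Mil} J.~Milnor, \emph{Morse Theory}, Princeton University Press, 1963.

\bibitem[RST24]{RST} K.~Ranestad, R.~Sinn and S.~Telen, \emph{Adjoints and canonical forms of tree amplituhedra}, arXiv:2402.06527.

\bibitem[Wal98]{Wal} U.~Walther, \emph{Algorithmic computation of de Rham cohomology of complements of complex affine varieties}, arXiv:math/9807176.

\end{thebibliography}

\end{document}
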